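# Coupled Monge–Ampère equations on spherical varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a necessary and sufficient barycenter condition for solving coupled, weighted, twisted Kähler–Einstein equations on an arbitrary projective spherical variety. The variety may be singular, the classes may be real and big, the twist may be any invariant positive current, and the weights may be any positive continuous functions on the moment polytopes. The proof identifies the equations with an optimal transport problem.

## 1. Introduction

### Previous results

Extending the toric results [WZ, BB13, Hu], Delcroix and Hultgren [DH, Theorem 1.2] gave a barycenter criterion for a coupled system of Monge–Ampère equations. They assume that:

- the variety is a smooth *horosymmetric* Fano manifold;
- the classes are Kähler and trivial on the symmetric fibre;
- the twist is smooth;
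- each weight is a log-concave function of one Hamiltonian.

On general spherical varieties, explicit criteria are known for a *single untwisted* equation. Delcroix [De] treated Kähler–Einstein metrics and Kähler–Ricci solitons. Li–Li–Wang [LLW] and Yin [Yi], using the theorem of Han–Li [HL], treated weighted solitons on $\mathbb Q$-Fano spherical varieties. Their weights depend on the moment map of a torus commuting with the group.

Without symmetry, Fujita–Hashimoto [FH] characterized coupled Kähler–Einstein metrics by reduced uniform coupled Ding stability; see also [AN]. That theorem concerns Fano manifolds and rational ample classes, without weights or twist. For one twisted equation in a big class, Darvas–Zhang [DZ] proved existence when $\delta>1$.

### Setting

Let $G$ be a connected complex reductive group, $K$ a maximal compact subgroup and $B$ a Borel subgroup. After a finite cover, $G$ is the product of a torus and a simply connected group. Let $X$ be a normal projective $G$-variety of dimension $n$ with an open $B$-orbit $O^\circ$. Let $O$ be its open $G$-orbit.

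Let $M\simeq\mathbb Z^r$ be the lattice of weights of the rational $B$-eigenfunctions $f_m$. We identify $m$ with the divisor $\operatorname{div}f_m$. Let $\mathcal V\subset N_{\mathbb R}=M_{\mathbb R}^*$ be the cone of $G$-invariant valuations, and put
$$\mathcal V^\vee=\{m\in M_{\mathbb R}:\langle m,v\rangle\ge0\text{ for all }v\in\mathcal V\}.$$
There is a $B$-semi-invariant rational $n$-form $\Omega$ with simple poles along all $G$-stable prime divisors of all embeddings of $O$ [Br97]. We write $K_X$ for the divisor $\operatorname{div}\Omega$.

For $\alpha\in N^1(X)_{\mathbb R}$, let $\Delta(\alpha)$ be the set of effective $B$-stable $\mathbb R$-divisors of class $\alpha$. It is a polytope in an affine space directed by $M_{\mathbb R}$. Linearize line bundles compatibly with tensor products. Let $\lambda(E)$ be the weight of a section with divisor $E$, extended linearly in $E$. Then $\lambda$ identifies $\Delta(\alpha)$ with the usual moment polytope.

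For big $\alpha$, the Duistermaat–Heckman probability measure $\mathrm{DH}_\alpha$ on $\Delta(\alpha)$ has density proportional to $\prod_\beta\langle\lambda(E),\beta^\vee\rangle$. The product is over the positive roots whose factor is not identically zero.

A $K$-invariant closed positive current $\omega\in\alpha$ has a Kirwan map $\mu_\omega:O\to\Delta(\alpha)$, defined almost everywhere. It is the $K$-moment map followed by projection to the dominant chamber (see Lemma 3).

Fix the following data, with $k\ge1$:

- a $G$-stable $\mathbb R$-divisor $D$ such that $K_X+D$ is $\mathbb R$-Cartier;
- classes $\alpha_0,\dots,\alpha_k\in N^1(X)_{\mathbb R}$ with sum $[-K_X-D]$, where $\alpha_1,\dots,\alpha_k$ are big, and smooth $K$-invariant forms $\theta_i\in\alpha_i$;
- a $K$-invariant closed positive current $\gamma=\theta_0+dd^c\varphi_0$;
- for $i\ge1$, a positive continuous function $g_i$ on $\Delta(\alpha_i)$, scaled so that $\tau_i=g_i\mathrm{DH}_{\alpha_i}$ has mass one.

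Let $b_i\in\Delta(\alpha_i)$ be the barycenter of $\tau_i$. Let $\Delta(\gamma)$ be the closure of the set of $E\in\Delta(\alpha_0)$ such that the potential of the current $[E]$ is at most $\varphi_0+O(1)$. If $\gamma$ is smooth, then $\Delta(\gamma)=\Delta(\alpha_0)$.

Let $dV_D$ be a volume form with Ricci current $\sum_{i=0}^k\theta_i+[D]$. We study the system
$$\frac{\omega_i^n}{\operatorname{vol}(\alpha_i)}=\frac{e^{-(\varphi_0+\varphi_1+\dots+\varphi_k)}}{g_i(\mu_{\omega_i})}\,dV_D,\qquad \omega_i=\theta_i+dd^c\varphi_i,\qquad 1\le i\le k.\tag{1}$$
A *solution* is a tuple of $K$-invariant $\theta_i$-psh functions with minimal singularities satisfying (1) on $O$. For ample classes, minimal singularities means bounded. In terms of curvature, (1) reads
$$\operatorname{Ric}\omega_i-dd^c\log g_i(\mu_{\omega_i})=\omega_1+\dots+\omega_k+\gamma+[D].$$

### Results

**Theorem 1.**

(a) *The system (1) has a solution if and only if*
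$$-K_X-D\ \in\ \operatorname{relint}\big(b_1+\dots+b_k+\Delta(\gamma)+\mathcal V^\vee\big).\tag{$\star$}$$

(b) *The currents of any two solutions differ by an element of $\operatorname{Aut}_G(X)^\circ$ that preserves $\gamma$.*

(c) *Suppose that $X$ and $\gamma$ are smooth, $D=0$, and $\alpha_1,\dots,\alpha_k$ are Kähler. Suppose that each $g_i$ is the restriction of a smooth positive $K$-invariant function on $(\sqrt{-1}\,\mathfrak k)^*$. Then every solution consists of smooth Kähler forms.*

**Corollary 2.** *Under the assumptions of (c), let $\theta_1,\dots,\theta_k$ be Kähler, let $dV'$ be a volume form with Ricci form $\gamma+\sum_{i\ge1}\theta_i$, and let $0<t\le1$. The system*
$$g_i(\mu_{\omega_i})\,\omega_i^n/\operatorname{vol}(\alpha_i)=e^{-t(\varphi_1+\dots+\varphi_k)}dV'$$
*has a smooth $K$-invariant solution if and only if*
$$-K_X\in\operatorname{relint}\Big(t\sum_{i\ge1} b_i+(1-t)\sum_{i\ge1}\Delta(\alpha_i)+\Delta(\alpha_0)+\mathcal V^\vee\Big).$$

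Corollary 2 extends [DH, Theorem 1.2] to all spherical Fano manifolds, with no restriction on the Kähler classes and no concavity assumption. To my knowledge, for $k\ge2$ this criterion is new outside the horosymmetric case even when $g_i=1$ and $\gamma=0$. Theorem 1 also covers singular pairs, big classes and singular twists, where the stability theorem of [FH] does not apply. Weights depending on the full non-abelian moment map go beyond [LLW, Yi] already for $k=1$.

### Method

Sections 3 and 4 construct a Legendre duality for invariant potentials and turn (1) into a transport problem. The duality agrees with ordinary Legendre duality up to a *uniformly bounded* error. This replaces the explicit real Monge–Ampère equation of [DH].

The transform is a version of Witt Nyström's Chebyshev transform [WN]. A transport viewpoint for torus actions appears in [BW]. The minimization follows the scheme of [BB13, CK]. Section 5 adapts Berndtsson's convexity argument [Be] to the noncompact orbit $O$. The Laplacian estimate in Section 7 follows the idea used for torus weights in [JP].

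## 2. Preliminaries

Take an equivariant resolution $\pi:Y\to X$ with $Y$ smooth, projective and toroidal. Define $D_Y$ by $K_Y+D_Y=\pi^*(K_X+D)$. Pulling back changes neither $O$, the polytopes, (1), nor $(\star)$. So until Section 7 **we assume that $X$ is smooth and toroidal**. We use the following standard facts [Br89, Kn, Ti].

**(S1)** The complement of $O^\circ$ is a finite union of $B$-stable prime divisors. They generate the free group $\operatorname{Pic}X=H^2(X,\mathbb Z)$, with relations $M$. For a line bundle $L$, we have $H^0(X,L)=\bigoplus_E V_E$, summed over the $B$-stable $E\in|L|$. The $V_E$ are pairwise non-isomorphic simple modules, and the highest weight vector $s_E\in V_E$ has divisor $E$.

**(S2)** The boundary $X\setminus O=\bigcup X_j$ is a simple normal crossing divisor. The other $B$-stable prime divisors, called colours, contain no $G$-orbit. The valuations $v_j=\operatorname{ord}_{X_j}$ generate the rays of a regular fan with $r$-dimensional support $\mathcal V$. Its cones correspond to the nonempty intersections of the $X_j$. Maximal cones correspond to closed orbits, which are flag varieties.

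**(S3)** Put $\mathfrak a=\mathcal V\cap-\mathcal V$. The group $\operatorname{Aut}_G(O)^\circ$ is a torus acting freely and properly on $O$. Its action extends to $X$ and preserves each $B$-stable prime divisor. Its elements are the $\sigma_w$, $w\in\mathfrak a\otimes\mathbb C$, characterized by
$$f_m\circ\sigma_w=e^{-\langle m,w\rangle/2}f_m.$$
Its Lie algebra consists of all $G$-invariant holomorphic vector fields on $O$.

Fix a $K$-invariant Kähler form $\omega_X$ in an integral class. We represent each class $\alpha$ by its harmonic form $\theta_\alpha$, which is $K$-invariant and linear in $\alpha$. For each $B$-stable prime divisor $E$, choose $\ell_E\le0$ with $\theta_{[E]}+dd^c\ell_E=[E]$. Extend $\ell_E$ linearly in $E$. For integral effective $E$ we then have $\ell_E=\log|s_E|^2$ for a $K$-invariant metric, after scaling $s_E$.

The form $dV=e^{\ell_{-K_X}}|\Omega|^2$ is a smooth $K$-invariant volume form. We take $dV_D=e^{-\ell_D}dV$.

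A big class contains a $B$-stable divisor with all coefficients positive. Hence $\dim\Delta(\alpha)=r$ for big $\alpha$, and $\mathrm{DH}_\alpha$ depends weakly continuously on $\alpha$ in the big cone.

## 3. Legendre duality

For $x\in O$ and an effective $B$-stable $\mathbb R$-divisor $E$, put
$$h(x,E)=\max_{\kappa\in K}\ell_E(\kappa x).$$
This function is jointly upper semicontinuous because $K$ is compact. It is also the supremum over the dense open set of $\kappa$ with $\kappa x\in O^\circ$. So it is finite and jointly continuous.

Fix a class $\alpha$, and write $\theta=\theta_\alpha$ and $\Delta=\Delta(\alpha)$. For a $K$-invariant function $\varphi$, and for a lower semicontinuous (lsc) function $c:\Delta\to(-\infty,\infty]$ with $c\not\equiv\infty$, define
$$\varphi^*(E)=\sup_{x\in O}\big(h(x,E)-\varphi(x)\big)=\sup_O(\ell_E-\varphi),\qquad c^*(x)=\max_{E\in\Delta}\big(h(x,E)-c(E)\big).$$
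If $\varphi$ is continuous on $O$, the supremum can be taken over $O^\circ$, so $\varphi^*$ is convex and lsc. The function $c^*$ is $K$-invariant, continuous on $O$, and bounded above. It is a supremum of $\theta$-psh functions, so it extends to a $\theta$-psh function on $X$.

For $\alpha=c_1(L)$ and $\omega=\theta+dd^c\varphi$, the moment map $\mathbf m_\omega(x)\in(\mathfrak g/\mathfrak k)^*\simeq(\sqrt{-1}\,\mathfrak k)^*$ is given by
$$\langle\mathbf m_\omega(x),\xi\rangle=\frac12\frac d{dt}\Big|_{t=0}\Big(\log|\exp(t\xi)e|^2-\varphi(\exp(t\xi)x)\Big),\qquad 0\neq e\in L_x.\tag{2}$$
It is defined wherever $\varphi$ is differentiable, and extends linearly to real classes.

**Lemma 3.** *Let $\varphi\not\equiv-\infty$ be $K$-invariant and $\theta$-psh.*

(i) *$\varphi$ is finite and locally Lipschitz on $O$.*

(ii) *$\varphi=(\varphi^*)^*$.*

(iii) *If $\varphi$ is differentiable at $x\in O$, there is exactly one $E\in\Delta$ such that $x$ maximizes $h(\cdot,E)-\varphi$. Moreover $\mathbf m_\omega(x)\in K\cdot\lambda(E)$.*

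We denote this $E$ by $\mu_\varphi(x)$ or $\mu_\omega(x)$.

*Proof.* (i) Fix $x_0\in O$. Linearizations give the pullback of $\theta$ to $G$ a smooth left $K$-invariant potential. Adding $\varphi(gx_0)$ gives a left $K$-invariant psh function on $G$. Its restriction to $\zeta\mapsto\exp(\zeta\xi)g$, for $\xi\in\sqrt{-1}\,\mathfrak k$, depends only on $\operatorname{Re}\zeta$. So this restriction is finite and convex, or identically $-\infty$.

Any two points of the symmetric space $K\backslash G$ lie on such a geodesic. The function is therefore finite and geodesically convex, hence locally Lipschitz.

(ii) Clearly $(\varphi^*)^*\le\varphi$. For the converse we use the following standard consequence of the Ohsawa–Takegoshi theorem [Dem]. There is a constant $C$ with this property: if a singular Hermitian line bundle has curvature at least $C\omega_X$ and finite weight at $x$, then it has a section $s\ne0$ with $\int|s|^2dV\le C|s(x)|^2$.

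Fix $x\in O$. Choose line bundles $L_j$ such that $\theta_{L_j}-j\theta$ is bounded and at least $C\omega_X$. Give $L_j$ the additional weight $j\varphi$. Its square-integrable sections form an orthogonal sum of some of the $V_E$. By Schur orthogonality, the lower bound for the Bergman function reads
$$\frac1C\le\sum_E\dim V_E\,\frac{\int_K e^{\ell_E(\kappa x)-j\varphi(x)}d\kappa}{\int_X e^{\ell_E-j\varphi}dV}.$$
Since $h^0(L_j)=O(j^n)$, some $E_j$ satisfies
$$e^{h(x,E_j)-j\varphi(x)}\ge \frac{1}{C'j^n}\int_Xe^{\ell_{E_j}-j\varphi}dV.$$
Along a subsequence, $E_j/j\to E\in\Delta$, and $\ell_{E_j/j}\to\ell_E$ locally uniformly on $O^\circ$. Take logarithms and divide by $j$. As $\varphi$ is continuous on $O^\circ$, we obtain $h(x,E)-\varphi(x)\ge\varphi^*(E)$. This proves (ii), and the existence of $E$ in (iii).

(iii) Choose $y\in Kx$ with $\ell_E(y)=h(x,E)$. Then $y\notin\operatorname{Supp}E$, and $y$ is a critical point of $\ell_E-\varphi$. Semi-invariance of the sections defining the components of $E$, together with (2), gives
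$$\langle\mathbf m_\omega(y),\xi\rangle=\operatorname{Re}\lambda(E)(\xi)\qquad(\xi\in\mathfrak b).$$
Since $\mathfrak g=\mathfrak k+\mathfrak b$, we get $\mathbf m_\omega(y)=\lambda(E)$. A $K$-orbit contains only one dominant element, and $\lambda$ is injective on $\Delta$. So $E$ is unique. ∎

For $v=\sum t_jv_j$ in a cone of the fan, put $v(E)=\sum t_j\operatorname{ord}_{X_j}E$. Thus $v(m)=\langle m,v\rangle$ and $v(-K_X)=\sum t_j$. Define a proper $K$-invariant map $O\to\mathcal V$ by
$$v_x=\sum_j\max\{0,-\ell_{X_j}(x)-C_0\}\,v_j.$$
Here $C_0$ is so large that the $v_j$ with nonzero coefficient always span a cone of the fan. We write $\asymp$ for equality up to bounded positive factors.

**Lemma 4.**

(i) *$h(x,E)=-v_x(E)+O(1)$, uniformly for $x\in O$ and $E$ in a bounded set.*

(ii) *Every point of $\mathcal V$ is within bounded distance of some $v_x$. For a Lipschitz function $U$ on $N_{\mathbb R}$,*
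$$\int_Oe^{-U(v_x)+v_x(-K_X)}dV\asymp\int_{\mathcal V}e^{-U(v)}dv,$$
*with constants depending only on a bound for the Lipschitz constant of $U$.*

*Proof.* (i) The boundary components of $E$ contribute $-v_x(E)+O(1)$ to $\ell_E(\kappa x)$, for every $\kappa$. The colours contribute at most $0$.

Let $A$ be the sum of the colours. The orbit $Kx$ is Zariski dense in $Gx$, so by (S2) it is never contained in $A$. Hence $x\mapsto\max_\kappa e^{\ell_A(\kappa x)}$ is continuous and positive on the compact space $X$. For a suitable $\kappa$, the contribution of the colours is therefore bounded below uniformly.

(ii) Cover $X$ by finitely many polydiscs in which the boundary is $z_1\cdots z_s=0$. Put $t_a=-\log|z_a|^2$ for $a\le s$. In such a chart, $v_x=\sum t_av_{j_a}+O(1)$. The measure $e^{v_x(-K_X)}dV$ is comparable to Lebesgue measure in the $t_a$, the angles, and the remaining coordinates.

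Each chart thus contributes an amount comparable to the integral of $e^{-U}$ over a cone of the fan, and every maximal cone occurs. Since $U$ is Lipschitz, the integral over a face is at most a constant times the integral over a maximal cone containing it. ∎

## 4. The Monge–Ampère equation as a transport problem

Let $\alpha$ be big. Write $\mathrm{DH}=\mathrm{DH}_\alpha$ and $\mathrm{MA}(\varphi)=(\theta+dd^c\varphi)^n/\operatorname{vol}(\alpha)$. For invariant $\varphi$, this is a Bedford–Taylor measure on $O$ of mass at most one.

**Proposition 5.** *Let $\varphi$ be $K$-invariant and $\theta$-psh, with $\varphi^*$ finite on the interior of $\Delta$. Let $g>0$ be continuous on $\Delta$, and let $\nu$ be a $K$-invariant absolutely continuous measure on $O$. Then $\mathrm{MA}(\varphi)$ has mass one, and*
$$\mathrm{MA}(\varphi)=\nu/g(\mu_\varphi)\iff(\mu_\varphi)_*\nu=g\,\mathrm{DH}.$$

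*Proof.* **Step 1: an energy formula.** Let $P(f)$ denote the largest $\theta$-psh function below $f$. We claim that, for $K$-invariant $f\in C(X)$ and $u\in C_c(O)$,
$$\int_\Delta\big(f^*-(f+u)^*\big)\,d\mathrm{DH}=\int_0^1\!\!\int_Ou\,\mathrm{MA}(P(f+su))\,ds.\tag{3}$$
Note that $f^*$ is continuous on the cone of effective $B$-stable divisors, by the argument used for $h$.

First let $\alpha=c_1(L)$. Put $N_j=h^0(jL)$, and let $\mathcal B_j(f)\subset H^0(jL)$ be the unit ball of the norm $\sup_X|s|e^{-jf/2}$. Theorems A and B of Berman–Boucksom [BB10], for big line bundles and continuous weights, state that the right side of (3) equals
$$\lim_{j\to\infty}\frac1{jN_j}\log\frac{\operatorname{vol}\mathcal B_j(f+u)}{\operatorname{vol}\mathcal B_j(f)}.$$

By John's theorem, each of these norms is within a factor $\sqrt{2N_j}$ of a $K$-invariant Hermitian norm. By (S1) and Schur's lemma, such a Hermitian norm is determined by its values on the $s_E$. The squared sup norm of $s_E$ is $e^{jf^*(E/j)}$. Hence the logarithm above equals
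$$j\sum_E\dim V_E\,\big(f^*-(f+u)^*\big)(E/j)+O(N_j\log N_j).$$
Weyl's dimension formula gives $N_j^{-1}\sum_E\dim V_E\,\delta_{E/j}\to\mathrm{DH}$. This proves (3) for integral classes, and for rational classes by scaling.

For real $\alpha$, choose rational classes whose harmonic forms decrease to $\theta$. The corresponding envelopes decrease to $P(f+su)$. Then (3) follows from Bedford–Taylor convergence on $O$ and the continuity of $\operatorname{vol}$ and $\mathrm{DH}$.

Finally, let continuous invariant functions $f_j$ decrease to $\varphi$. Then $P(f_j+su)\downarrow P(\varphi+su)$ and $(f_j+su)^*\uparrow(\varphi+su)^*$. Also $|f_j^*-(f_j+u)^*|\le\sup|u|$. So (3) holds for $f=\varphi$.

**Step 2: the inverse of $\mu_\varphi$.** Let $E$ be an interior point of $\Delta$. Since $\varphi^*$ is bounded near $E$, Lemma 4(i) gives
$$h(x,E)-\varphi(x)\le C-\varepsilon|v_x|$$
for some $\varepsilon>0$. The set $S_E\subset O$ of maximizers is therefore nonempty and compact.

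Apply (3) with $f=\varphi$ and $tu$ in place of $u$. Divide by $t$ and let $t\to0^\pm$. Since $P(\varphi+tu)\to\varphi$ uniformly, we get
$$\int\min_{S_E}u\;d\mathrm{DH}(E)=\int u\,\mathrm{MA}(\varphi)=\int\max_{S_E}u\;d\mathrm{DH}(E).$$
Countably many such $u$ separate the $K$-orbits. So for almost every $E$, the set $S_E$ is a single orbit $T(E)$, and
$$T_*\mathrm{DH}=\mathrm{MA}(\varphi)\quad\text{on }O/K.\tag{4}$$
In particular $\mathrm{MA}(\varphi)$ has mass one.

**Step 3.** Suppose $(\mu_\varphi)_*\nu=g\,\mathrm{DH}$. Since $x\in S_{\mu_\varphi(x)}$, we have $T(\mu_\varphi(x))=Kx$ for $\nu$-almost every $x$. Then (4) gives $\mathrm{MA}(\varphi)=\nu/g(\mu_\varphi)$.

Conversely, suppose that this equation holds. Then $\mathrm{MA}(\varphi)$ is absolutely continuous. By (4), $\varphi$ is differentiable along $T(E)$ for almost every $E$, and there $\mu_\varphi(T(E))=E$. Hence $(\mu_\varphi)_*\mathrm{MA}(\varphi)=\mathrm{DH}$, as required. ∎

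## 5. Convexity and its equality case

Put $b_0=-K_X-D-\sum_{i\ge1}b_i$, a divisor of class $\alpha_0$. On each $\Delta(\alpha_i)$, $0\le i\le k$, we use the coordinate
$$p=b_i-E\in M_{\mathbb R}.$$
Thus $\int p\,d\tau_i=0$ for $i\ge1$. Put $c_0=\varphi_0^*$. For $\varphi=(\varphi_0,\dots,\varphi_k)$, write
$$\nu(\varphi)=e^{-\sum\varphi_i}dV_D=e^{-\sum(\varphi_i-\ell_{b_i})}|\Omega|^2 .$$

**Automorphisms.** For $w\in\mathfrak a\otimes\mathbb C$, put
$$\varphi_i^w=\varphi_i\circ\sigma_w+\ell_{b_i}-\ell_{b_i}\circ\sigma_w.$$
The correction term is a smooth potential for $\sigma_w^*\theta_i-\theta_i$, so it is $K$-invariant. Thus $\varphi_i^w$ is a potential for the pullback of $\theta_i+dd^c\varphi_i$ by $\sigma_w$. By (S3), $\ell_E^w=\ell_E+\langle p,\operatorname{Re}w\rangle$.

The form $\sigma_w^*\Omega$ is a constant multiple of $\Omega$. The iterated residue of $\Omega$ on a closed orbit is nonzero, and an equivariant automorphism of a flag variety is trivial. So $\sigma_w^*\Omega=\Omega$. Consequently
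$$(c_i^*)^w=\big(c_i-\langle p,\operatorname{Re}w\rangle\big)^*,\qquad \nu(\varphi^w)=\sigma_w^*\nu(\varphi).\tag{5}$$
In particular, by Lemma 3(ii), $\nu(\varphi)$ is invariant under $\sigma_w$ for purely imaginary $w$.

**Paths.** For $i\ge1$, let $c_i$ be lsc and let $a_i\in C(\Delta(\alpha_i))$. Put $a_0=0$ and
$$\varphi_{i,t}=(c_i+ta_i)^*,\qquad\nu_t=\nu(\varphi_{0,t},\dots,\varphi_{k,t}),\qquad L(t)=-\log\nu_t(O).$$
Assume that $\nu_0(O)<\infty$. The function $(\zeta,x)\mapsto\varphi_{i,\operatorname{Re}\zeta}(x)$ is continuous and $\theta_i$-psh on $\mathbb C\times O$, being a supremum of such functions. It is uniformly Lipschitz in $t$. It is jointly locally Lipschitz, by the convexity in the proof of Lemma 3(i).

Where $\varphi_{i,0}$ is differentiable, the maximum defining it is attained at a unique point, by Lemma 3(iii). Differentiating this maximum and using dominated convergence gives
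$$L'(0)=-\frac1{\nu_0(O)}\sum_{i\ge1}\int a_i(\mu_{\varphi_{i,0}})\,d\nu_0.\tag{6}$$

**Proposition 6.** *The function $L$ is convex on $\mathbb R$. If it is affine on $[0,1]$, with slope $e$, then there are $w\in\mathfrak a$ and constants $e_0,\dots,e_k$ with sum $e$ such that*
$$\varphi_{i,t}^{\,tw}=\varphi_{i,0}+te_i\qquad(0\le i\le k,\ 0\le t\le1).$$

*Proof.* Give $O$ a complete $K$-invariant Kähler metric, for example one of Poincaré type along $X\setminus O$. In local coordinates, $\nu_t$ has density $e^{-\Phi(t,z)}$, where $\Phi(\operatorname{Re}\zeta,z)$ is psh. The derivative $\dot\Phi$ is a globally defined bounded function.

**Step 1: smooth families.** Consider any smooth $K$-invariant family of finite volume forms on $O$ with these properties and with $\ddot\Phi$ bounded. Fix $t$, normalize $\nu=\nu_t$ to have mass one, and put $f=\dot\Phi-L'(t)$. With norms in $L^2(\nu)$,
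$$L''(t)=\int\ddot\Phi\,d\nu-\|f\|^2.$$

Let $\eta$ be a smooth compactly supported $(0,1)$-form, and let $Z$ be the corresponding $(1,0)$-vector field. Then $\int Z(u)\,d\nu=\int u\,\bar\partial^*\eta\,d\nu$ for smooth $u$. The Bochner–Kodaira identity reads
$$\|\bar\partial^*\eta\|^2+\|\bar\partial\eta\|^2=\|\bar\partial Z\|^2+\int\Phi_{a\bar b}Z^a\overline{Z^b}\,d\nu.$$
Plurisubharmonicity gives $\ddot\Phi-2\operatorname{Re}Z(f)+\Phi_{a\bar b}Z^a\overline{Z^b}\ge0$. Integrating this inequality, we find
$$\|\bar\partial Z\|^2\le L''(t)+\|\bar\partial^*\eta-f\|^2+\|\bar\partial\eta\|^2.\tag{7}$$

We claim that the last two terms can be made arbitrarily small with $K$-invariant $\eta$. The projection of $f$ to the holomorphic $L^2$ functions is $K$-invariant, hence $G$-invariant, hence constant, hence zero. So $f$ lies in the closure of the range of $\bar\partial^*$. Projecting a form to $\ker\bar\partial$ does not change its image under $\bar\partial^*$. By completeness, compactly supported smooth forms are dense for the graph norm of $(\bar\partial,\bar\partial^*)$. Averaging over $K$ now proves the claim. In particular $L''\ge0$.

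**Step 2: regularization.** Let $\rho_\epsilon$ be a smooth compactly supported approximate identity on $G\times\mathbb R$, invariant under conjugation by $K$. Define the geometric means
$$\nu_t^\epsilon=\exp\iint\log(g^*\nu_{t-s})\,\rho_\epsilon(g,s)\,dg\,ds.$$
These are smooth because $G$ is transitive on $O$, and they converge locally uniformly to $\nu_t$. Hölder's inequality bounds their masses from above, and Fatou's lemma bounds them from below. This gives $L_\epsilon\to L$ pointwise. Step 1 applies to $\nu_t^\epsilon$, so $L$ is convex.

Now suppose that $L$ is affine on $[0,1]$. Then $L_\epsilon'\to e$ on $(0,1)$, and $L_\epsilon''\to0$ in $L^1_{\rm loc}(0,1)$. Also $\dot\Phi^\epsilon\to\dot\Phi$ in $L^2_{\rm loc}$. After passing to a sequence $\epsilon_j\to0$, we can choose $t_0\in(0,1)$ such that:

- $L_{\epsilon_j}''(t_0)\to0$;
- $\dot\Phi^{\epsilon_j}(t_0,\cdot)\to\dot\Phi(t_0,\cdot)$ in $L^2_{\rm loc}(O)$;
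- $\Phi$ is differentiable at $(t_0,x)$ for almost every $x$.

Put $\nu=\nu_{t_0}$ and $f=\dot\Phi(t_0,\cdot)-e$. By (7) there are smooth $K$-invariant fields $Z_j$ and functions $f_j$ such that $\bar\partial Z_j\to0$ and $f_j\to f$ in $L^2_{\rm loc}$, and
$$\int Z_j(u)\,d\nu_{t_0}^{\epsilon_j}=\int uf_j\,d\nu_{t_0}^{\epsilon_j}\qquad(u\in C_c^\infty(O)).$$

**Step 3: the limit field.** Define $z_j:G\to T_{x_0}O$ by $z_j(g)=g_*^{-1}Z_j(gx_0)$. This function is constant on the maximally totally real submanifolds $Kg$. So $|dz_j|\le C|\bar\partial z_j|$, and $dz_j\to0$ in $L^2_{\rm loc}$. By Poincaré's inequality there are constants $z_j^0$ with $z_j-z_j^0\to0$ in $L^2_{\rm loc}(G)$.

Put $s_j=(1+|z_j^0|)^{-1}$. Along a subsequence, $s_j\to s$ and $s_jZ_j\to Z$ in $L^2_{\rm loc}$. Here $Z$ is a $G$-invariant holomorphic field, $(s,Z)\ne(0,0)$, and
$$\int Z(u)\,d\nu=s\int uf\,d\nu.$$

If $s=0$, both $\operatorname{Re}Z$ and $\operatorname{Im}Z$ preserve $\nu$. Then $\nu$ is invariant under a nontrivial complex one-parameter subgroup of the torus in (S3). Such a subgroup is not relatively compact. As the torus acts properly, this contradicts $0<\nu(O)<\infty$. So $s>0$.

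The field $-\operatorname{Re}Z/s$ generates a flow $\sigma_{tw}$, along which the Lie derivative of $\nu$ is $f\nu$. The imaginary part of $w$ preserves $\nu$, so we may take $w\in\mathfrak a$.

**Step 4: conclusion.** By (5), the functions
$$\psi_{i,t}=\varphi_{i,t}^{\,tw}=(c_i+ta_i-t\langle p,w\rangle)^*$$
are convex in $t$. Their sum $\psi_t$ satisfies $e^{-\psi_t}dV_D=\sigma_{tw}^*\nu_t$. By Step 3, $\partial_t\psi_t=e$ at $t=t_0$, almost everywhere on $O$. Hence
$$\psi_t\ge\psi_{t_0}+(t-t_0)e.$$
For $t\in[0,1]$, the two sides define measures of the same mass. So equality holds, everywhere on $O$ by continuity.

Each convex summand is therefore affine: $\psi_{i,t}=\varphi_{i,0}+te_i(x)$. The positive current $\theta_i+dd^c_{\zeta,x}\psi_{i,\operatorname{Re}\zeta}$ then has zero $d\zeta\wedge d\bar\zeta$ coefficient, so its mixed coefficients vanish. Thus $\bar\partial e_i=0$, and the real function $e_i$ is constant. ∎

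## 6. Proof of Theorem 1(a) and (b)

Put $Q=b_0-\Delta(\gamma)\subset M_{\mathbb R}$. This is the closure of the domain of $c_0$ in the coordinate $p$. It is compact, convex and nonempty. Let
$$F(v)=\max_{p\in Q}\langle p,v\rangle.$$
Condition $(\star)$ says that $0\in\operatorname{relint}(Q-\mathcal V^\vee)$. The support function of this set is $F$ on $\mathcal V$ and $+\infty$ elsewhere. By [Ro, Theorem 13.1], $(\star)$ is equivalent to:

> $(\star')$ $F\ge0$ on $\mathcal V$. If $v\in\mathcal V$ and $F(v)=0$, then $-v\in\mathcal V$ and $F(-v)=0$.

For $\varphi_i=c_i^*$, let $U_i(v)=\sup_p(\langle p,v\rangle-c_i(p))$ be the ordinary Legendre transform. Its Lipschitz constant is bounded independently of $c_i$. Lemma 4(i) gives
$$\varphi_i(x)=U_i(v_x)-v_x(b_i)+O(1).$$
Also $\ell_D(x)=-v_x(D)+O(1)$ and $D+\sum_{i\ge0}b_i=-K_X$. With $U=\sum_{i=0}^kU_i$, we obtain the key estimates
$$\nu(\varphi)\asymp e^{-U(v_x)+v_x(-K_X)}dV,\qquad\nu(\varphi)(O)\asymp\int_{\mathcal V}e^{-U}dv.\tag{8}$$
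The constants are independent of the $c_i$.

For tuples $c=(c_1,\dots,c_k)$ of lsc functions with $c_i\in L^1(\tau_i)$, define the Ding functional
$$\mathcal D(c)=\sum_{i\ge1}\int c_i\,d\tau_i-\log\nu(\varphi_0,c_1^*,\dots,c_k^*)(O).$$

### Necessity

Let $(\varphi_i)$ be a solution. Since $\varphi_i$ has minimal singularities and $\ell_E\le0$, the function $c_i=\varphi_i^*$ is bounded for $i\ge1$. By Proposition 5, $\nu(\varphi)$ is a probability measure and $(\mu_{\varphi_i})_*\nu(\varphi)=\tau_i$.

Fix $v\in\mathcal V$, and take the path with $a_i=\langle p,v\rangle$ for $i\ge1$. By (6), $L'(0)=0$. Along this path $U_i$ becomes $U_i(\cdot-tv)$ for $i\ge1$. For $t\ge0$ we have
$$\mathcal V+tv\subset\mathcal V,\qquad U_0(\cdot+tv)\le U_0+tF(v).$$
So (8) gives $L(t)\le tF(v)+C$. Since $L$ is convex, $F(v)\ge0$.

If $F(v)=0$, then $L$ is constant on $[0,\infty)$. Proposition 6 and (5) give $w\in\mathfrak a$ and constants with $\sum e_i=0$ such that, for $0\le t\le1$,
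$$(c_i+t\langle p,v-w\rangle)^*=\varphi_i+te_i\quad(i\ge1),\qquad\varphi_0^{tw}=\varphi_0+te_0.$$
Differentiating the first identity at $t=0$ shows that $\langle p,w-v\rangle=e_i$ for $\tau_i$-almost every $p$. Hence $v=w\in\mathfrak a$ and $e_i=0$ for $i\ge1$. So $e_0=0$ and $\varphi_0^v=\varphi_0$.

Since $(\varphi_0^v)^*=c_0-\langle p,v\rangle$, the form $\langle p,v\rangle$ vanishes on $Q$. Thus $F(-v)=0$, which proves $(\star')$.

### Uniqueness

Let $c$ and $c'$ be the transforms of two solutions. Bounded lsc convex functions on a polytope are continuous [Ro, Theorem 10.2]. So we may take $a_i=c_i'-c_i$.

The function $t\mapsto\mathcal D(c+ta)$ is convex. By (6) and Proposition 5, its derivative vanishes at $0$ and at $1$. So $L$ is affine on $[0,1]$. Proposition 6 at $t=1$ gives $\sigma_w^*\omega_i'=\omega_i$ and $\sigma_w^*\gamma=\gamma$.

### Sufficiency

Assume $(\star')$. Then $W=\{v\in\mathcal V:F(v)=0\}$ is a linear subspace of $\mathfrak a$, orthogonal to $Q$. The function $F$ is positive on the unit sphere of $\mathcal V/W$. By compactness, finitely many points $p$ in the domain of $c_0$ already give a positive maximum of $\langle p,\cdot\rangle$ on that sphere. Hence
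$$U_0(v)\ge\varepsilon\operatorname{dist}(v,W)-C\qquad(v\in\mathcal V).\tag{9}$$

**Coercivity.** Replacing $c_i$ by $(c_i^*)^*\le c_i$ leaves $c_i^*$ unchanged and does not increase $\mathcal D$. Adding a constant to $c_i$ does not change $\mathcal D$. So assume that each $c_i$, $i\ge1$, is convex and vanishes at the interior point $p=0$.

Choose subgradients $\xi_i\in\partial c_i(0)$. Put $\tilde c_i=c_i-\langle p,\xi_i\rangle\ge0$, and
$$J=\sum_{i\ge1}\int c_i\,d\tau_i=\sum_{i\ge1}\int\tilde c_i\,d\tau_i\ge0,\qquad R=\min_{w\in W}\max_i|\xi_i-w|.$$
The mean value inequality for convex functions gives $\tilde c_i\le CJ$ on a fixed ball $|p|\le\delta$. We take $\delta\le\varepsilon$. By convexity, $\tilde c_i\le C$ for $|p|\le\delta/(1+J)$. Therefore
$$U_i(v)\ge\frac{\delta\,|v-\xi_i|}{1+J}-C\qquad(i\ge1).$$
Since $\operatorname{dist}(v,W)+\sum_i|v-\xi_i|\ge R$, adding (9) gives
$$U(v)\ge\frac{\delta\,(R+|v-\xi_1|)}{2(1+J)}-C\qquad(v\in\mathcal V).\tag{10}$$
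By (8),
$$\mathcal D(c)\ge J-r\log(1+J)+\frac{\delta R}{2(1+J)}-C.$$
So $\mathcal D$ is bounded below, and $J$ and $R$ are bounded along a minimizing sequence $c^j$.

**Existence of a minimizer.** For $w\in W$ we have $\varphi_0^w=\varphi_0$. By (5), subtracting $\langle p,w\rangle$ from all of $c_1,\dots,c_k$ does not change $\mathcal D$. So we may assume that the $\xi_i^j$ are bounded.

The convex functions $c_i^j$ are then uniformly bounded below and have bounded integrals. A subsequence converges locally uniformly on the interior of $\Delta(\alpha_i)$. Let $c_i$ be the lsc closure of the limit.

Fatou's lemma gives $\int c_i\,d\tau_i\le\liminf\int c_i^j\,d\tau_i$. The supremum defining $c_i^*$ can be taken over the interior, so $c_i^*\le\liminf(c_i^j)^*$. By (8) and (10), all the measures $\nu$ in the sequence are dominated by one finite measure,
$$Ce^{-\varepsilon'|v_x|+v_x(-K_X)}dV.\tag{11}$$
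The reverse Fatou lemma now shows that $c$ minimizes $\mathcal D$.

**The equation.** Put $\varphi_i=c_i^*$, and add a constant to $\varphi_1$ so that $\nu(\varphi)$ has mass one. Varying $c_i$ by arbitrary continuous functions and using (6), we get
$$(\mu_{\varphi_i})_*\nu(\varphi)=\tau_i\qquad(i\ge1).$$
As $\varphi_i^*\le c_i$ is finite on the interior, Proposition 5 gives (1). It also shows that $\varphi_i$ has full Monge–Ampère mass.

By Lemma 4(ii), the density in (11) belongs to $L^q(dV)$ for some $q>1$. A positive current of full mass in a big class, whose non-pluripolar volume has $L^q$ density with $q>1$, has minimal singularities [BEGZ, Theorems A and B]. So $(\varphi_i)$ is a solution. ∎

## 7. Regularity and the continuity path

### Proof of Theorem 1(c)

We return to the original smooth $X$, and take $\theta_1,\dots,\theta_k$ to be Kähler. Sections 3 and 4 apply after pullback. Fix an index $i\geq1$ and drop it from the notation. Write $g(\mu_\omega)=e^{q(\mathbf m_\omega)}$, with $q$ smooth and $K$-invariant.

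**Claim.** *For every smooth $K$-invariant $f$ there are a constant $a$ and a smooth $K$-invariant Kähler form $\omega=\theta+dd^c\psi$, with $\sup\psi=0$, such that*
$$\omega^n=e^{f+a-q(\mathbf m_\omega)}\theta^n.\tag{12}$$
*If $|f|\le\Lambda$ and $dd^cf\le\Lambda\theta$, then $|a|+|\psi|\le C$ and $C^{-1}\theta\le\omega\le C\theta$, where $C=C(\Lambda)$. If also $|df|\le\Lambda$, then $\psi$ is bounded in $C^{2,\epsilon}$ for some $\epsilon>0$.*

We prove the estimates first. By Lemma 3(iii), $\mathbf m_\omega$ takes values in a fixed compact set. Integrating (12) bounds $a$, and Yau's $C^0$ estimate then bounds $\psi$. The volume bound also gives $S:=\operatorname{tr}_\omega\theta\ge C^{-1}$.

Let $Y_b$ be the vector fields induced by a basis of $\sqrt{-1}\,\mathfrak k$, and let $m^b$ be the components of $\mathbf m_\omega$. By (2), $Y_b\psi$ is bounded and $dd^cm^b=-\frac12\mathcal L_{Y_b}\omega$. Hence
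$$\operatorname{Ric}\omega=\operatorname{Ric}\theta-dd^cf+\sum q_{bb'}\,dm^b\wedge d^cm^{b'}-\frac12\sum q_b\,\mathcal L_{Y_b}\omega.$$
Pair this with $\theta$, using the metric $\omega$.

- The first two terms contribute at least $-CS^2$.
- The $\omega$-gradient of $m^b$ is a fixed multiple of $Y_b$. So the third term is bounded by $C\sum|Y_b|_\theta^2\le C$.
- For the last term, $\langle\mathcal L_{Y_b}\omega,\theta\rangle_\omega=\operatorname{tr}_\omega\mathcal L_{Y_b}\theta-Y_bS$.

Put $Y=\frac12\sum q_b(\mathbf m_\omega)Y_b$. The Chern–Lu inequality gives
$$\operatorname{tr}_\omega dd^c\log S\ \ge\ \frac{\langle\operatorname{Ric}\omega,\theta\rangle_\omega}{S}-CS\ \ge\ Y(\log S)-C'(S+1).$$
At a maximum of $\log S-A\psi$, this yields
$$0\ge A\,Y\psi-C'(S+1)+A(S-n).$$
Taking $A=C'+1$ bounds $S$ at that point, and hence everywhere. Together with (12), this gives $C^{-1}\theta\le\omega\le C\theta$.

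Thus $\psi$ is bounded in $C^{1,\epsilon}$. If $df$ is bounded, the right side of (12) is bounded in $C^\epsilon$. Wang's theorem [Wa] gives a $C^{2,\epsilon}$ bound from bounds on the potential, its Laplacian, and the Hölder norm of a uniformly positive right side. Schauder theory gives higher estimates for smooth $f$.

For existence, replace $(f,q)$ by $(sf,sq)$ with $0\le s\le1$, starting from $\psi=0$. The estimates give closedness. The linearization is
$$(u,\dot a)\mapsto\operatorname{tr}_\omega dd^cu-sYu-\dot a.$$
The elliptic operator in $u$ has index zero. By the maximum principle, its kernel consists of the constants and its range contains no nonzero constant. So the linearization is onto. It commutes with $K$, so it is also onto on invariant functions. This gives openness and proves the Claim.

Now let $(\varphi_l)$ solve (1), and put $\nu=\nu(\varphi_0,\dots,\varphi_k)$. The component $\varphi=\varphi_i$ satisfies (12) weakly, with $a=0$ and $f$ equal to a smooth function minus $\sum_{l\ge1}\varphi_l$.

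Regularize the $\varphi_l$ [Dem] and average over $K$. This gives smooth invariant $f_j\to f$ pointwise, with $|f_j|\le\Lambda$ and $dd^cf_j\le\Lambda\theta$. A subsequence of the solutions from the Claim converges in $C^1$ to a function $\psi$. The form $\theta+dd^c\psi$ is uniformly equivalent to $\theta$, and $\mathrm{MA}(\psi)=e^a\nu/g(\mu_\psi)$ for some $a$. By Proposition 5, $a=0$, and both $\mu_\varphi$ and $\mu_\psi$ push $\nu$ to $\tau$.

Almost everywhere,
$$\varphi(x)+\varphi^*(\mu_\varphi(x))=h(x,\mu_\varphi(x))\le\psi(x)+\psi^*(\mu_\varphi(x)).$$
Integrate against $\nu$, and compare with the same inequality with $\varphi$ and $\psi$ exchanged. This shows that equality holds almost everywhere.

So at almost every $x$, one function $\ell_E\circ\kappa$, smooth near $x$, touches both $\varphi$ and $\psi$ from below up to constants. Hence $d\varphi=d\psi$ almost everywhere, and $\varphi-\psi$ is constant.

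Thus every $dd^c\varphi_l$ is bounded. Using convolution in charts, we can now choose the $f_j$ with bounded gradients as well. Repeating the argument gives $\varphi_l\in C^{2,\epsilon}$ for all $l$. Schauder theory applied to (1) gives smoothness. ∎

### Proof of Corollary 2

Apply Theorem 1 to the classes $t\alpha_i$, the weights $g_i(\cdot/t)$, and the twist $\gamma+(1-t)\sum_{i\ge1}\theta_i$. The barycenters are $tb_i$. It remains to show that $\Delta(\alpha)+\mathcal V^\vee$ is additive on classes containing smooth invariant semipositive forms.

Work on a toroidal resolution. If $\varphi$ is the potential of such a form, then $\varphi$ and $\varphi^*$ are bounded. By Lemmas 3(ii) and 4, the function $v\mapsto\min_{E\in\Delta(\alpha)}v(E)$ is bounded on $\mathcal V$. Being homogeneous, it vanishes.

For two such classes, the closed convex sets $\Delta(\alpha+\alpha')+\mathcal V^\vee$ and $\Delta(\alpha)+\Delta(\alpha')+\mathcal V^\vee$ therefore have the same support function. So they coincide. ∎

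### An example

Let $\mathrm{SL}_2$ act diagonally on $X=\mathbb P^1\times\mathbb P^1$. The $B$-stable prime divisors are the diagonal $Z$ and two fibres $F_1,F_2$. We have
$$-K_X=Z+F_1+F_2,\qquad\mathcal V^\vee=\mathbb R_{\ge0}(Z-F_1-F_2).$$
Take $D=(1-\beta)Z$ with $0<\beta<1$, and take $\gamma=0$ and $g_i=1$.

For a class of bidegree $(a,b)$ or $(b,a)$ with $0<a\le b$, the coefficient $s$ of $Z$ ranges over $[0,a]$. Its Duistermaat–Heckman density is proportional to $a+b-2s$, so its mean is $a/2-a^2/(6b)$. Condition $(\star)$ says that the sum of these means is less than $\beta$.

For $k=1$ the bidegree is $(1+\beta,1+\beta)$, and the condition is $\beta>1/2$. For the decomposition $(\beta,1)+(1,\beta)$, the sum is $\beta-\beta^2/3<\beta$. So this pair carries weak coupled Kähler–Einstein metrics for every $\beta\in(0,1)$. Both the boundary divisor and these two classes are excluded by the hypotheses of [DH].
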